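\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Capa}{{\tt C}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Massive MIMO Systems with Arbitrary Unknown Hardware: Universal Linearization and Capacity Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive MIMO is expected to tolerate cheap base station hardware, because the distortion from many antennas should average out. This holds when the distortion is modeled as independent noise, but nonlinear amplifiers violate that model and beamform their distortion to the users. This paper determines the downlink capacity without assuming a distortion model. The $N$ transmit chains may have arbitrary, unknown, time-varying nonlinearities with memory. It is only known that their distortion has bounded power and is uncorrelated with a Gaussian test signal. We prove that the rate ceiling of conventional precoding is not fundamental: one randomized precoder removes it for all such hardware. We also find the exact price, which no code can avoid when the memory is long. For a fixed number $K$ of users, the capacity is asymptotically that of the independent-noise model with $N$ replaced by $\pi^2N/(4\ln^2N)$. For $K=N^\beta$ with $1/(q+1)<\beta<1/q$, the replacement is $N/(2q-1)^2$. Hence, the independent-noise model gives the right capacity when $\sqrt N\ll K\ll N$, and overstates the array gain by at least 9.5 dB when $K\ll\sqrt N$. A single formula gives the capacity per user to within a constant for all $K\le N$.
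\end{abstract}

\section{Introduction}

A base station (BS) with $N$ antennas can serve $K\ll N$ user equipments (UEs) with an array gain proportional to $N$ \cite{Marzetta}. Such massive multiple-input multiple-output (MIMO) arrays are only affordable with cheap and power-efficient transmit chains, which distort the signal. A basic question is therefore whether a large array can make up for bad hardware, and at what cost.

Bj\"ornson, Hoydis, Kountouris, and Debbah \cite{BHKD} gave an optimistic answer. They described the distortion as Gaussian noise that is independent of the signal and across antennas. The signal then adds coherently at the UE while the distortion does not. Consequently, the BS impairments vanish as $N\to\infty$ and the hardware quality can be lowered as the array grows; see also \cite{BMD}. They noted that a physical nonlinearity only yields \emph{uncorrelated} distortion, and that their capacity upper bounds need the stronger assumption \cite[Sec.~VII]{BHKD}. Later work showed that the difference matters. Amplifiers with correlated inputs create correlated distortion, which conventional precoders beam to the UEs with the full array gain \cite{LarssonPerre,Mollen,Anttila}. The effect is weaker when many UEs are served \cite{Mollen}, also in the uplink \cite{BSH}.

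Several countermeasures are known. They include constant-envelope precoding \cite{Mohammed}, dithering of quantizers \cite{Gustavsson}, and precoders that are optimized for a given amplifier polynomial \cite{Aghdam}. The Z3RO precoder \cite{Z3RO} cancels the third-order term of identical memoryless amplifiers at one UE, without knowing its coefficient. These works treat particular precoders and hardware models. To our knowledge, the best performance of any transmission scheme under unknown correlated distortion has not been determined.

This paper drops the independence assumption of \cite{BHKD} and puts no other model in its place. Section~\ref{sec:model} defines the capacity that is guaranteed for all hardware passing a second-order test. Section~\ref{sec:bounds} derives an upper bound that holds for all codes, and a lower bound based on a universal dithered precoder. The bounds lead to dual approximation problems, and Section~\ref{sec:limits} shows that they meet. In particular, for fixed $K$ and long hardware memory, the capacity per UE is
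\[
\ln N-2\ln\ln N+\text{an explicit constant}+o(1).
\]
Section~\ref{sec:refine} treats other channels, out-of-band radiation, imperfect channel state information (CSI), and the limitations of the model. Section~\ref{sec:concl} concludes.

Several ideas are borrowed. The Hermite description of beamformed distortion is from \cite{Mollen}. Averaging noise operators so that only the linear term survives is the device behind Pisier's $K$-convexity inequality \cite{Pisier}, in the form due to Bourgain and Milman \cite{BM} and made explicit in \cite{Iyer}. The test functions in our converse are relatives of those that show this inequality to be sharp \cite{Bourgain,Iyer}. Cancellation by antennas of opposite sign appears in \cite{Z3RO}, dither that is hidden from the UEs in \cite{Gustavsson}, and antennas reserved for correcting a known error in \cite{LiMuta}. The model is an arbitrarily varying channel \cite{LN}, in which each chain resembles a myopic jammer \cite{Myopic}.

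\textbf{Notation:} Transpose, conjugate, and conjugate transpose are written $\vect X^T$, $\vect X^*$, and $\vect X^H$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, while $\|\cdot\|_F$ is the Frobenius norm. We write $\hat{\vect x}=\vect x/\|\vect x\|$ and $\jmath=\sqrt{-1}$. A \emph{standard} vector has distribution $\CN(\vect 0,\vect I)$. Rates are in nats. The letter $c$ denotes positive constants that depend only on the parameters $\kappa$ and $\sigma^2$ below.

\section{Channel and System Model}\label{sec:model}

Transmission takes place in blocks of $n$ channel uses, for example OFDM symbols. In one block, chain $i$ receives $\vect x_i\in\mathbb C^n$ and emits $\vect u_i=\vect x_i+\bet_i$. The $K\le N$ single-antenna UEs observe the rows $\vect y_k^T$ of
\begin{equation}\label{eq:channel}
\vect Y=\frac1{\sqrt N}\sum_{i=1}^N\vect h_i\vect u_i^T+\vect Z\in\mathbb C^{K\times n}.
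\end{equation}
The channel $\vect H=[\vect h_1\,\ldots\,\vect h_N]$ has i.i.d.\ $\CN(0,1)$ entries and the noise $\vect Z$ has i.i.d.\ $\CN(0,\sigma^2)$ entries, with $\sigma^2>0$. Both are independent between blocks. In each block, the inputs obey the per-antenna power constraint
\begin{equation}\label{eq:power}
\E\{\|\vect x_i\|^2\,|\,\vect H\}\le n .
\end{equation}
The signal-to-noise ratio without array gain is thus $1/\sigma^2$.

\subsection{Transceiver Hardware Impairments}

\begin{definition}\label{def:hw}
A \emph{hardware state} consists of $N$ Markov kernels $\vect x_i\mapsto\vect u_i$ on $\mathbb C^n$, which act independently given their inputs. The state is \emph{admissible} at level $\kappa>0$ if, when the inputs are standard vectors,
\begin{equation}\label{eq:bussgang}
\frac1N\sum_{i=1}^N\E\{\bet_i\vect x_i^H\}=\vect 0
\end{equation}
and
\begin{equation}\label{eq:evm}
\frac1N\sum_{i=1}^N\E\{\|\bet_i\|^2\}\le\kappa n .
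\end{equation}
\end{definition}

\begin{remark}[Meaning of the Test]
Condition \eqref{eq:evm} bounds the error vector magnitude (EVM) by $\sqrt\kappa$ at the nominal drive level. Condition \eqref{eq:bussgang} says that the Bussgang (best linear) response, averaged over the array, has been equalized. Nothing else is required. The chains may be identical or different, and may contain clipping, quantization, I/Q imbalance, individual gain errors, individual phase noise, and Volterra terms of any order with memory up to $n$. Section~\ref{sub:gain} shows that \eqref{eq:bussgang} cannot be dropped.
\end{remark}

\subsection{Downlink Capacity}

A code over $B$ blocks carries $K$ independent messages at rates $R_1,\ldots,R_K$ per channel use. The BS and the UEs know the fading and share a source of randomness, and there is no feedback. The hardware follows an unknown sequence of admissible states, one per block. This sequence is arbitrary, but does not depend on the messages, the fading, or the randomness of the code.

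\begin{definition}
A rate tuple is achievable if there are codes whose largest error probability over all admissible state sequences tends to zero as $B\to\infty$. The \emph{capacity per UE} $\Capa$ is the supremum of $\frac1K\sum_kR_k$ over achievable tuples.
\end{definition}

Two quantities will appear in both bounds:
\begin{equation}
\gamma_K=\frac{(\E\|\vect h_1\|)^2}{K},\qquad d_j=\binom{K+j}{j+1}.
\end{equation}
We have $\gamma_1=\pi/4$, and $K/(K+1)\le\gamma_K\le1$ by H\"older's inequality. The sequence $d_j$ is nondecreasing in $j$.

\section{Downlink Data Transmission}\label{sec:bounds}

\subsection{Upper Bound on the Channel Capacity}

Let $K<n$, and let $g(t)=\sum_{j=0}^Jg_jt^{2j+1}$ be an odd real polynomial. Define
\begin{equation}\label{eq:gdefs}
\|g\|_\infty=\max_{0\le t\le1}|g(t)|,\qquad W=\sum_{j\ge1}j^4d_jg_j^2,\qquad \lambda=\E\{g(\mathsf t)/\mathsf t\},
\end{equation}
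where $\mathsf t>0$ and $\mathsf t^2\sim\mathrm{Beta}(K+1,n-K)$. Note that $\E\{\mathsf t^2\}=(K+1)/(n+1)$, so $\lambda$ is close to $g'(0)$ for long blocks. For $0\le\epsilon\le\kappa$, put $\bSig_0=\sigma^2\vect I+(\kappa-\epsilon)\vect H\vect H^H/N$ and
\begin{equation}\label{eq:Pi}
\Pi_\epsilon=\min_{\vect D}\ \E\Big\{\frac{\tr(\vect D)}N\,\big\|\bSig_0^{-1/2}\vect H\vect D^{-1/2}\big\|^2\Big\},
\end{equation}
where $\vect D$ is either $\vect I$ or $\mathrm{diag}(\|\vect h_1\|,\ldots,\|\vect h_N\|)$.

\begin{theorem}\label{th:upper}
If $\lambda>0$, $0<\epsilon\le\kappa$, and $\omega>0$, then
\begin{equation}\label{eq:upper}
\Capa\le\ln\Bigg(2+\omega+\frac{\big(\|g\|_\infty\sqrt{\Pi_\epsilon}+36\sqrt{W/\epsilon}\big)^2}{K\lambda^2}\Bigg)+\frac Kn\ln\Big(1+\frac{cN}{K\omega}\Big)+\frac3{\sqrt{nK}} .
\end{equation}
Moreover, $\Pi_\epsilon\le cN$. If $K/N\to0$, then $\Pi_\epsilon\le(1+o(1))\gamma_KN/(\sigma^2+\kappa-\epsilon)$.
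\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:upper}.
\end{IEEEproof}

Any polynomial with slope one at the origin and $W\ll N\|g\|_\infty^2$ thus limits the array gain to about $N\|g\|_\infty^2$. The hardware behind this bound is mild. All chains add white noise and share one smooth nonlinearity, whose distortion is at most $\sqrt\epsilon\,\|\vect x\|$ for \emph{every} input $\vect x$. Backing off therefore does not help. The bound remains valid if the UEs cooperate and if the statistics of the hardware are known.

\subsection{Lower Bounds on the Channel Capacity}

Let $\vect S\in\mathbb C^{K\times n}$ contain one block of the UEs' Gaussian codewords, with rows $\vect s_k^T$. Let $\rho$ be a random variable on $[-1,1]$ with moments $m_r=\E\{\rho^r\}$. The BS draws independent copies $\rho_i$ and independent standard vectors $\vect w_i$, and transmits
\begin{equation}\label{eq:dither}
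\vect x_i=\rho_i\,\vect S^T\hat{\vect h}_i^*+\sqrt{1-\rho_i^2}\;\vect w_i .
\end{equation}
For $\rho=1$, this is maximum ratio transmission (MRT) with equal antenna powers. For any $\rho$, each chain sees exactly the test signal of Definition~\ref{def:hw}, and \eqref{eq:power} holds. The coherent part of the distortion of order $2j+1$ is multiplied by $m_{2j+1}$, whatever the hardware is. Its size is measured by
\begin{equation}
\Delta=N\sup_{j\ge1}\frac{m_{2j+1}^2}{d_j}.
\end{equation}

\begin{theorem}\label{th:lower}
For every $n$ and every law of $\rho$ with $m_1>0$,
\begin{equation}\label{eq:lower1}
\Capa\ge\ln\frac{m_1^2\gamma_KN/K}{\sigma^2+\big(1+\sqrt{\kappa(1+\Delta)}\big)^2}.
\end{equation}
If $\kappa,\sigma^2$ are fixed, $K/N\to0$, and $\Delta\to0$, then uniformly in $n$
\begin{equation}\label{eq:lower2}
\Capa\ge\ln\frac{m_1^2\gamma_KN/K}{\sigma^2+\kappa}-o(1).
\end{equation}
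\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:lower}.
\end{IEEEproof}

All UEs get the same rate, and they need neither CSI nor the dither. The bound \eqref{eq:lower1} uses \eqref{eq:dither} as it stands. For \eqref{eq:lower2}, a small fraction of the antennas cancels the dither and the inter-user interference at the UEs.

The role of the dither is seen from the cubic amplifier whose distortion is $\sqrt{\kappa/2}\,(|x|^2-2)x$ in each sample. With $\rho=1$, the computation in Appendix~\ref{pf:lower} is exact for this amplifier, and the signal-to-distortion ratio saturates at $(K+1)/(2\kappa)$ as $N\to\infty$. To avoid such a ceiling, we need laws with a large mean and small higher odd moments.

\begin{lemma}\label{lem:laws}
(a) Let $L$ be an odd positive integer and $\phi_r=(2r-1)\pi/(2L)$. For $r=1,\ldots,2L$, let $\rho=(-1)^{r+1}\sin\phi_r$ with probability $1/(4L^2\sin^2(\phi_r/2))$. Then $m_1=1/L$ and $m_3=m_5=\cdots=m_L=0$.

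(b) Let $L>0$. For $r\in\mathbb Z$, let $\rho=(-1)^r\tanh\big((r+\frac12)\pi/L\big)$ with probability $1/\big(\pi^2(r+\frac12)^2\big)$. Then $|Lm_1-1|$ and all $|Lm_{2j+1}|$, $j\ge1$, are at most $4/(\pi\sinh(\pi L/4))$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:laws}.
\end{IEEEproof}

\section{Capacity Limits of Large Arrays}\label{sec:limits}

As a reference, suppose that the $\bet_i$ were independent $\CN(\vect 0,\kappa\vect I)$ vectors, as in \cite{BHKD}. For $K/N\to0$, the capacity per UE would be
\begin{equation}\label{eq:ind}
\Capa_{\mathrm{ind}}=\ln\frac{\gamma_KN}{K(\kappa+\sigma^2)}+o(1).
\end{equation}
The scheme behind \eqref{eq:lower2} achieves this with $\rho=1$, and the Gaussian maximum-entropy bound gives $\Capa_{\mathrm{ind}}\le\ln(1+\Pi_0/K)$. The following theorem is our main result.

\begin{theorem}\label{th:main}
Fix $\kappa,\sigma^2>0$ and let $N\to\infty$. Then
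\begin{equation}\label{eq:main}
\Capa=\ln\frac{\theta\,\gamma_KN}{K(\kappa+\sigma^2)}+o(1)
\end{equation}
in each of the following cases.

(a) $K$ is fixed and $n/\ln^2N\to\infty$. Here
\[
\theta=\frac{\pi^2}{4\ln^2N}.
\]

(b) $K^q/N\to0$ and $K^{q+1}/N\to\infty$ for a fixed integer $q\ge1$, and $n/K\to\infty$. Here
\[
\theta=\frac1{(2q-1)^2}.
\]
In both cases, the rate in \eqref{eq:main} is achievable for every $n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:main}.
\end{IEEEproof}

The BS impairments can thus be averaged out for all admissible hardware, but the array behaves as if it had $\theta N$ antennas. The factor $\theta$ does not depend on $\kappa$. With $q=1$, the independent-noise model is exact for $\sqrt N\ll K\ll N$. The converse in (b) only uses $K^q/N\to0$ and $n/K\to\infty$. Taking $q=2$ shows that this model is optimistic by at least a factor of 9 whenever $K\ll\sqrt N$ and $n\gg K$.

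The next theorem covers all loads, including the transitions between the steps.

\begin{theorem}\label{th:uniform}
Let $N\ge3$, $1\le K\le N$, and
\[
\Lambda=\frac{\ln N}{\ln(2+K/\ln N)} .
\]
If $n\ge K\Lambda^2$, then
\begin{equation}
\Big|\Capa-\ln\Big(1+\frac N{K\Lambda^2}\Big)\Big|\le c .
\end{equation}
The lower bound on $\Capa$ holds for every $n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:uniform}.
\end{IEEEproof}

The possibility of lowering the transmitter quality and the power as the array grows, found in \cite{BHKD}, also survives.

\begin{corollary}\label{cor:scaling}
If $K$ is fixed and $\kappa+\sigma^2=o(N/\ln^2N)$, then $\Capa\to\infty$ as $N\to\infty$.
\end{corollary}
\begin{IEEEproof}
Lemma~\ref{lem:laws}(b) with $L=\frac2\pi\ln N$ gives $Lm_1\to1$ and $\Delta\to0$. Insert this in \eqref{eq:lower1}.
\end{IEEEproof}

\subsection{Numerical Illustrations}

Table~\ref{tab} evaluates Lemma~\ref{lem:laws}(a) for the first three steps. Most antennas send a weak copy of the signal in strong dither, while a few send a strong copy with the opposite sign. The losses are large. The theorems identify limits, and we do not claim that \eqref{eq:dither} outperforms conventional precoding at present array sizes.

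\begin{table}[h]
\centering
\caption{Asymptotically optimal dither laws for $K=N^\beta$}\label{tab}
\begin{tabular}{cccc}
\hline
$\beta$ & Values of $\rho$ & Probabilities & Loss $1/\theta$\\ \hline
$(1/2,\,1)$ & $1$ & $1$ & 0 dB\\
$(1/3,\,1/2)$ & $1/2,\ -1$ & $8/9,\ 1/9$ & 9.5 dB\\
$(1/4,\,1/3)$ & $0.309,\ -0.809,\ 1$ & $0.838,\ 0.122,\ 0.040$ & 14.0 dB\\ \hline
\end{tabular}
\end{table}

\section{Refinements of the System Model and Their Implications}\label{sec:refine}

\subsection{Arbitrary Channels and Out-of-Band Radiation}

The dither can be placed after any linear precoder, and it does not need Rayleigh fading. Let $\boldsymbol\zeta_i$ be any vector-valued output of chain $i$, such as its in-band distortion or its out-of-band emission. Call it \emph{phase-equivariant} if $\vect f_i(\vect x)=\E\{\boldsymbol\zeta_i|\vect x_i=\vect x\}$ satisfies $\vect f_i(e^{\jmath\phi}\vect x)=e^{\jmath\phi}\vect f_i(\vect x)$, as in the usual baseband amplifier models.

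\begin{corollary}\label{cor:oob}
Suppose that each $\boldsymbol\zeta_i$ is phase-equivariant and, for a standard input, is uncorrelated with that input and has energy at most $p$. Let $\vect x_i=\rho_i\vect v_i+\sqrt{1-\rho_i^2}\,\vect w_i$, where $\vect v_1,\ldots,\vect v_N$ are arbitrarily dependent standard vectors, independent of the dither. Use Lemma~\ref{lem:laws}(b) with $L=\frac2\pi\ln N$. Then, uniformly over $\vect a\in\mathbb C^N$,
\[
\E\Big\|\sum_ia_i\boldsymbol\zeta_i\Big\|^2\le p\,\|\vect a\|^2\big(1+\mathcal O(\ln^{-2}N)\big).
\]
\end{corollary}
\begin{IEEEproof}
Given the $\vect v_i$, the $\boldsymbol\zeta_i$ are independent, so their fluctuations contribute at most $p\|\vect a\|^2$. In the expansion of Appendix~\ref{app:A}, $\vect f_i$ only has components $\vect f_i^{j+1,j}$ with $j\ge1$. By \eqref{eq:mehler}, the conditional mean of $\boldsymbol\zeta_i$ is $\sum_{j\ge1}m_{2j+1}\vect f_i^{j+1,j}(\vect v_i)$. These means contribute at most $p(\sum_i|a_i|)^2\sup_{j\ge1}m_{2j+1}^2$. Finally, $(\sum_i|a_i|)^2\le N\|\vect a\|^2$ and $Nm_{2j+1}^2=\mathcal O(\ln^{-2}N)$.
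\end{IEEEproof}

The distortion thus has asymptotically no beamforming gain in any direction, even in line-of-sight propagation. The useful signal keeps the fraction $m_1\sim\pi/(2\ln N)$ of its amplitude.

\subsection{Imperfect CSI and Impairments at the UEs}

Suppose that $\vect H=\sqrt\chi\,\vect H_1+\sqrt{1-\chi}\,\vect H_2$ for a fixed $0<\chi\le1$, where $\vect H_1,\vect H_2$ are independent Rayleigh matrices and the BS only knows $\vect H_1$. Applying \eqref{eq:dither} to $\vect H_1$ scales the signal power by $\chi$ and adds an uncorrelated error of power at most $1+\kappa$. Hence, Theorem~\ref{th:uniform} still holds, with a constant that also depends on $\chi$.

Next, let each UE add an uncorrelated distortion with $\kappa^{\mathrm{UE}}>0$ times its mean received power. If $K/N\to0$, then $K\Lambda^2/N\to0$, so the schemes of Theorem~\ref{th:uniform} make all other errors negligible compared with the signal amplitude $\alpha$. Lemma~\ref{lem:coding}, with $\alpha$ replaced by $(1+\kappa^{\mathrm{UE}})\alpha$, gives the rate $\ln(1+1/\kappa^{\mathrm{UE}})-o(1)$. The downlink limit in \cite[Cor.~2]{BHKD} is therefore attained, per data symbol, for all admissible BS hardware.

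\subsection{Untracked Linear Distortion}\label{sub:gain}

An EVM bound alone is not enough. If \eqref{eq:bussgang} is dropped, we may take $\bPhi(\vect x)=\vect x$, $\epsilon=\kappa$, and $\omega=1$ in Appendix~\ref{pf:upper}. Then $\vect M=6\sqrt{n/\kappa}\,\vect V$ and $\|\bSig^{-1/2}\vect V\|_F^2\le K$, so \eqref{eq:dual} gives
\[
\Capa\le\ln(3+36/\kappa)+\frac Kn\ln\Big(1+\frac{cN}K\Big)+\frac3{\sqrt{nK}} .
\]
This is bounded in $N$ when $n\ge K\ln N$. Among the impairments in our model, a true ceiling arises only from fluctuations of the \emph{common linear} response.

\subsection{Static Hardware, Short Memory, and the Uplink}

The lower bounds hold for any memory and for static or varying hardware. The upper bounds use a nonlinearity that has long memory and changes between blocks. They do not rule out better performance with memoryless hardware, or with static hardware that is learned and predistorted. Crosstalk between the chains and the uplink are not treated.

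\section{Conclusion}\label{sec:concl}

We determined the downlink capacity of massive MIMO when the transmit chains are only known to pass a second-order test. Correlated distortion does not create a capacity ceiling, since dither with suitable moments linearizes the array without knowledge of the hardware. The unavoidable cost is a reduction of the array gain, by the factor $4\ln^2N/\pi^2$ for a fixed number of users and by $1,9,25,\ldots$ for polynomially many users. The independent-noise model gives the exact capacity when $\sqrt N\ll K\ll N$.

\appendices

\section{Known and New Results on Random Vectors}\label{app:A}

We use three standard facts.

\emph{Hermite expansion} \cite{Ito}. A function $\vect f$ that is square integrable under the standard Gaussian law has an orthogonal expansion $\vect f=\sum_{a,b\ge0}\vect f^{a,b}$. It satisfies $\vect f^{a,b}(e^{\jmath\phi}\vect x)=e^{\jmath(a-b)\phi}\vect f^{a,b}(\vect x)$, and $\vect f^{1,0}(\vect x)=\E\{\vect f(\vect w)\vect w^H\}\vect x$ for a standard $\vect w$. If $\vect v,\vect w$ are independent and standard, $|r|\le1$, and $\vect x=r\vect v+\sqrt{1-|r|^2}\,\vect w$, then
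\begin{equation}\label{eq:mehler}
\E\{\vect f^{a,b}(\vect x)\,|\,\vect v\}=r^a(r^*)^b\,\vect f^{a,b}(\vect v).
\end{equation}

\emph{Sudakov--Fernique inequality} \cite[Sec.~7.2]{Vershynin}. If two centered real Gaussian processes satisfy $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup X\le\E\sup Y$.

\emph{Covariance estimation} \cite[Sec.~4.7]{Vershynin}. For $K\le N$,
\begin{equation}\label{eq:cov}
\E\|\vect H\vect H^H/N-\vect I\|\le c\sqrt{K/N}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\vect X$ have rows $\vect x_i^T$. Suppose that, given a random object $\Omega$, its columns are i.i.d.\ $\CN(\vect 0,\vect R)$ with $R_{ii}=1$. Let $\vect a_i\in\mathbb C^K$ be functions of $\Omega$. Suppose that $\E\|\vect a_i\|^2$ and
\[
c_{ab}=\E\{\vect a_l^H\vect a_i\,R_{il}^a(R_{il}^*)^b\}
\]
do not depend on $i\ne l$, and that $c_{10}\ge0$. Then, for every admissible state,
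\[
\frac1{NKn}\E\Big\|\sum_i\vect a_i\bet_i^T\Big\|_F^2\le\frac\kappa K\Big(\E\|\vect a_1\|^2+N\sup_{(a,b)\ne(1,0)}|c_{ab}|\Big).
\]
\end{lemma}
\begin{IEEEproof}
The squared norm equals $\sum_{i,l}(\vect a_l^H\vect a_i)(\bet_l^H\bet_i)$. Each $\vect x_i$ is standard given $\Omega$, so the terms with $i=l$ contribute at most $N\kappa n\,\E\|\vect a_1\|^2$. Let $\vect f_i(\vect x)=\E\{\bet_i|\vect x_i=\vect x\}$. By the conditional independence of the chains and \eqref{eq:mehler}, the other terms contribute
\[
\sum_{a,b}c_{ab}\Big(\Big\|\sum_i\vect f_i^{a,b}\Big\|_{L^2}^2-\sum_i\|\vect f_i^{a,b}\|_{L^2}^2\Big).
\]
By \eqref{eq:bussgang}, $\sum_i\vect f_i^{1,0}=\vect 0$, so the $(1,0)$ term is nonpositive. Every other bracket is at most $N\sum_i\|\vect f_i^{a,b}\|_{L^2}^2$ in modulus. By \eqref{eq:evm}, these bounds sum to at most $N^2\kappa n$.
\end{IEEEproof}

The next lemma is the core of the converse. It constructs one nonlinearity whose features approximate the projection onto any $K$-dimensional subspace.

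\begin{lemma}\label{lem:features}
Let $K<n$, and let $g$, $W$, and $\lambda$ be as in \eqref{eq:gdefs}. There is a map $\bPhi:\mathbb C^n\to\mathbb C^F$, for some finite $F$, with $\bPhi(\vect x)=\|\vect x\|\bPhi(\hat{\vect x})$ and the following properties.

(a) On the unit sphere, $\bPhi$ is 1-Lipschitz and has norm at most one.

(b) $\E\{\bPhi(\vect x)\vect x^H\}=\vect 0$ for a standard $\vect x$.

(c) For every $\vect Q\in\mathbb C^{K\times n}$ with orthonormal rows, there is a matrix $\vect T$ with $\|\vect T\|_F^2\le36W$ such that
\[
\|\lambda\vect Q\vect x+\vect T\bPhi(\vect x)\|\le\|g\|_\infty\|\vect x\|\quad\text{for all }\vect x .
\]
\end{lemma}
\begin{IEEEproof}
Let $\bTh_j(\vect x)=\vect x^{\otimes(j+1)}\otimes(\vect x^*)^{\otimes j}$. Put $\vect L_j=n\E\{\bTh_j(\vect v)\vect v^H\}$, where $\vect v$ is uniform on the unit sphere. Then $\vect L_j\vect v$ is the orthogonal projection of $\bTh_j(\vect v)$ onto linear functions, so its mean square is at most one. By unitary equivariance, $\|\vect L_j\vect v\|$ is constant on the sphere. Hence $\|\vect L_j\|\le1$. For unit vectors, define
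\[
\bPhi(\vect x)=\bigoplus_{j=1}^J\frac{\bTh_j(\vect x)-\vect L_j\vect x}{6j^2},
\]
and extend by homogeneity. The $j$th numerator has norm at most 2 and Lipschitz constant at most $2j+2\le4j$. Since $\frac{16}{36}\sum_jj^{-2}<1$, (a) follows. Property (b) holds by construction, because $\|\vect x\|$ and $\hat{\vect x}$ are independent.

For (c), let $\vect z=\vect Q\vect x$ with $\|\vect x\|=1$. For multi-indices with $|\nu|=j+1$ and $|\mu|=j$, the numbers
\[
\tbinom{j+1}{\nu}^{1/2}\tbinom j\mu^{1/2}\vect z^\nu(\vect z^*)^\mu
\]
are the coordinates of $\bTh_j(\vect x)$ along an orthonormal system. We have $z_k\|\vect z\|^{2j}=\sum_\mu\binom j\mu\vect z^{\mu+e_k}(\vect z^*)^\mu$, where $e_k$ is the $k$th unit multi-index. In these coordinates, the coefficients are $\sqrt{(\mu_k+1)/(j+1)}$. There is thus a matrix $\vect T_j$ with $\vect T_j\bTh_j(\vect x)=\vect z\|\vect z\|^{2j}$ and
\[
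\|\vect T_j\|_F^2=\sum_{k,\mu}\frac{\mu_k+1}{j+1}=\binom{K+j-1}{j}\frac{K+j}{j+1}=d_j .
\]
By symmetry, $\vect T_j\vect L_j=b_j\vect Q$ with $b_j=\frac nK\E\|\vect Q\vect v\|^{2j+2}$. Since $\|\vect Q\vect v\|^2\sim\mathrm{Beta}(K,n-K)$, we have $b_j=\E\{\mathsf t^{2j}\}$. Therefore $\lambda=g_0+\sum_{j\ge1}g_jb_j$.

Let $\vect T$ have the blocks $6j^2g_j\vect T_j$. Then $\|\vect T\|_F^2=36W$ and
\[
\lambda\vect z+\vect T\bPhi(\vect x)=\sum_{j\ge0}g_j\vect z\|\vect z\|^{2j}.
\]
The norm of the right-hand side is $|g(\|\vect z\|)|\le\|g\|_\infty$.
\end{IEEEproof}

The last lemma is a mismatched-decoding bound, in the spirit of \cite{Zhang}, that is uniform over the states.

\begin{lemma}\label{lem:coding}
Let $\vect S$ have i.i.d.\ $\CN(0,1)$ entries. Suppose that a randomized map from $(\vect S,\vect H)$ to $\vect X$ obeys \eqref{eq:power} and gives $\E\|\vect y_k-\alpha\vect s_k\|^2\le n\xi$ for all $k$ and all admissible states, where $\alpha,\xi>0$. Then $\Capa\ge\ln(\alpha^2/\xi)$.
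\end{lemma}
\begin{IEEEproof}
Draw i.i.d.\ Gaussian codebooks from the shared randomness, and apply the map independently in each block. Put
\[
\psi(\vect s,\vect y)=(\alpha^2/\xi)^n\exp\big(\|\vect s\|^2-\|\vect y-\alpha\vect s\|^2/\xi\big).
\]
For every $\vect y$, its mean over a standard $\vect s$ is one. Also, $\E\ln\psi(\vect s_k,\vect y_k)\ge n\ln(\alpha^2/\xi)$.

Let $\psi_M=(1-1/M)\min\{\psi,M\}+1/M$. Its mean over a standard $\vect s$ is at most one, and $|\ln\psi_M|\le\ln M$. Since $\ln\psi\le n\ln(\alpha^2/\xi)+\|\vect s\|^2$, we get $\E\ln\psi_M(\vect s_k,\vect y_k)\ge n\ln(\alpha^2/\xi)-o(1)$ as $M\to\infty$, uniformly over the states.

For $R<R'<\ln(\alpha^2/\xi)$ and large $M$, let each UE look for the unique codeword whose values of $\ln\psi_M$ over the blocks sum to more than $nBR'$. For the true codeword, the summands are independent and bounded. By Chebyshev's inequality, it passes with probability tending to one, uniformly over state sequences. By Markov's inequality, each other codeword passes with probability at most $e^{-nBR'}$. A union bound shows that $R$ is achievable for every UE.
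\end{IEEEproof}

\section{Collection of Proofs}

\subsection{Proof of Theorem~\ref{th:upper}}\label{pf:upper}

\emph{Step 1: The hardware.} Take $\bPhi$ from Lemma~\ref{lem:features}, and let $\vect G\in\mathbb C^{n\times F}$ have i.i.d.\ $\CN(0,1/n)$ entries. Consider the process $\Re(\vect v^H\vect G\bPhi(\vect x))$, indexed by pairs of unit vectors. By Lemma~\ref{lem:features}(a), its increments have variance at most $(\|\vect v-\vect v'\|^2+\|\vect x-\vect x'\|^2)/n$. This is the increment variance of $\sqrt{2/n}\,\Re(\vect v^H\vect w_1+\vect x^H\vect w_2)$, where $\vect w_1,\vect w_2$ are independent and standard. The Sudakov--Fernique inequality gives $\E\sup_{\|\vect x\|=1}\|\vect G\bPhi(\vect x)\|\le2\sqrt2<3$.

The event $\mathcal E$ that this supremum is at most 6 thus has probability at least $1/2$. It is invariant under $\vect G\to-\vect G$. In each block, draw $\vect G$ independently from its law conditioned on $\mathcal E$, and let
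\[
\vect u_i=\vect x_i+\frac{\sqrt\epsilon}6\vect G\bPhi(\vect x_i)+\sqrt{\kappa-\epsilon}\;\vect n_i ,
\]
with independent standard $\vect n_i$. By Lemma~\ref{lem:features}(b), every $\vect G\in\mathcal E$ gives an admissible state. A reliable code must therefore be reliable for this memoryless random channel.

\emph{Step 2: A divergence bound.} Let $\bPhi_{\vect X}$ have rows $\bPhi(\vect x_i)^T$, and put
\[
\vect M=\frac{\vect H\vect X}{\sqrt N},\qquad\vect V=\frac{\sqrt\epsilon\,\vect H\bPhi_{\vect X}}{6\sqrt{Nn}},\qquad\bSig=\bSig_0+\vect V\vect V^H .
\]
Fix $\vect X$ and $\vect H$. Without the conditioning on $\mathcal E$, the columns of $\vect Y-\vect M$ are i.i.d.\ $\CN(\vect 0,\bSig)$. Let $p$ be the resulting density of $\vect Y$. The true density satisfies $p_{\mathcal E}\le2p$ and has mean $\vect M$, so
\begin{equation}\label{eq:second}
\E_{\mathcal E}\{\vect Y\vect Y^H\}\preceq\vect M\vect M^H+2n\bSig .
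\end{equation}
Under $p$, the variable $\|\bSig^{-1/2}(\vect Y-\vect M)\|_F^2$ has mean and variance $nK$. Its mean under $p_{\mathcal E}$ is thus at least $nK-\sqrt{2nK}$. Hence
\begin{equation}\label{eq:ent}
\E_{\mathcal E}\ln p_{\mathcal E}(\vect Y)\le-n\ln\det(\pi e\bSig)+\sqrt{2nK}+\ln2 .
\end{equation}

We use the duality method \cite{LM} with the output density $p_0(\vect Y)\propto\det(\varsigma\vect I+\vect Y\vect Y^H)^{-(n+K)}$, where $\varsigma=n\sigma^2\omega$. Hua's integral \cite{Hua} states that
\[
\int_{\mathbb C^{K\times n}}\det(\vect I+\vect Y\vect Y^H)^{-(n+K)}d\vect Y=\pi^{nK}\prod_{k=1}^K\frac{(k-1)!}{(n+k-1)!}.
\]
This is at most $\pi^{nK}/(n!)^K\le(\pi e/n)^{nK}$. Consequently,
\[
-\ln p_0(\vect Y)\le nK\ln(\pi e/n)+n\ln\det(\varsigma\vect I+\vect Y\vect Y^H)+K\ln\det(\vect I+\vect Y\vect Y^H/\varsigma).
\]
Combine this with \eqref{eq:second}, \eqref{eq:ent}, and the concavity of $\ln\det$. Using $\ln\det\vect A\le K\ln(\tr(\vect A)/K)$ and $\bSig\succeq\sigma^2\vect I$, we obtain
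\[
\frac{\mathrm D(p_{\mathcal E}\|p_0)}{nK}\le\ln\Big(2+\omega+\frac{\|\bSig^{-1/2}\vect M\|_F^2}{nK}\Big)+\frac Kn\ln\Big(1+\frac{\E_{\mathcal E}\|\vect Y\|_F^2}{K\varsigma}\Big)+\frac3{\sqrt{nK}} .
\]
By \eqref{eq:power}, $\E\{\|\vect u_i\|^2|\vect H\}\le(1+\sqrt\kappa)^2n$. With \eqref{eq:cov}, this gives $\E\|\vect Y\|_F^2\le cnN$.

The information that all UEs jointly have about the messages, given the fading and the shared randomness, is at most the sum over blocks of $\E\,\mathrm D(p_{\mathcal E}\|p_0)$. Fano's and Jensen's inequalities yield
\begin{equation}\label{eq:dual}
\Capa\le\ln\Big(2+\omega+\sup\frac{\E\|\bSig^{-1/2}\vect M\|_F^2}{nK}\Big)+\frac Kn\ln\Big(1+\frac{cN}{K\omega}\Big)+\frac3{\sqrt{nK}},
\end{equation}
where the supremum is over all input laws that obey \eqref{eq:power}.

\emph{Step 3: A strong signal forces strong distortion.} Given $\vect X$ and $\vect H$, choose $\vect Q$ with orthonormal rows such that $\vect M=\vect M\vect Q^T\vect Q^*$. This is possible because $\vect M$ has $K$ rows. By Lemma~\ref{lem:features}(c), $\lambda\vect X\vect Q^T=\vect A-\bPhi_{\vect X}\vect T^T$, where row $i$ of $\vect A$ has norm at most $\|g\|_\infty\|\vect x_i\|$. Hence
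\[
\lambda\vect M\vect Q^T=\vect H\vect A/\sqrt N-6\sqrt{n/\epsilon}\;\vect V\vect T^T .
\]
Since $\bSig\succeq\bSig_0$ and $\|\bSig^{-1/2}\vect V\|\le1$, either choice of $\vect D$ in \eqref{eq:Pi} gives
\[
\lambda\|\bSig^{-1/2}\vect M\|_F\le\|g\|_\infty\,\big\|\bSig_0^{-1/2}\vect H\vect D^{-1/2}\big\|\Big(\frac1N\sum_iD_{ii}\|\vect x_i\|^2\Big)^{1/2}+36\sqrt{nW/\epsilon}.
\]
By \eqref{eq:power} and Minkowski's inequality, the root mean square of the right-hand side is at most $\sqrt n\,(\|g\|_\infty\sqrt{\Pi_\epsilon}+36\sqrt{W/\epsilon})$ for the better choice. Together with \eqref{eq:dual}, this proves \eqref{eq:upper}.

\emph{Step 4: Bounds on $\Pi_\epsilon$.} The choice $\vect D=\vect I$ gives $\Pi_\epsilon\le N\E\{t/(\sigma^2+(\kappa-\epsilon)t)\}$ with $t=\|\vect H\|^2/N$. This function of $t$ is concave and increasing. By \eqref{eq:cov}, we get $\Pi_\epsilon\le cN$, as well as the asymptotic claim when $K\to\infty$, since then $\gamma_K\to1$.

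For fixed $K$, take the other $\vect D$. The law of large numbers gives
\[
\bSig_0\to(\sigma^2+\kappa-\epsilon)\vect I,\qquad\frac{\vect H\vect D^{-1}\vect H^H}N\to\frac{\E\|\vect h_1\|}K\vect I,\qquad\frac{\tr(\vect D)}N\to\E\|\vect h_1\| .
\]
The random variable in \eqref{eq:Pi}, divided by $N$, thus tends to $\gamma_K/(\sigma^2+\kappa-\epsilon)$. It is at most $\sigma^{-2}(\tr(\vect D)/N)^2$, which is bounded in $L^2$, so its mean converges too. General sequences with $K/N\to0$ follow by passing to subsequences.

\subsection{Proof of Theorem~\ref{th:lower}}\label{pf:lower}

We call $\E\|\cdot\|_F^2/(Kn)$ the \emph{power} of a $K\times n$ matrix. Both schemes below are symmetric in the UEs, so all rows of an error matrix have the same mean energy.

\emph{Proof of \eqref{eq:lower1}.} Given $\vect S$, the matrices $\vect h_i\vect x_i^T$ are i.i.d.\ with mean $m_1(\E\|\vect h_1\|/K)\vect S$, and $\E\|\vect h_i\vect x_i^T\|_F^2=Kn$. Therefore $N^{-1/2}\sum_i\vect h_i\vect x_i^T$ equals $\alpha\vect S$ plus an error of power at most one, where $\alpha^2=m_1^2\gamma_KN/K$.

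Apply Lemma~\ref{lem:energy} with $\Omega=(\vect H,\rho_1,\ldots,\rho_N)$ and $\vect a_i=\vect h_i$. Here $R_{il}=\rho_i\rho_lz$ with $z=\hat{\vect h}_i^H\hat{\vect h}_l$, so
\[
c_{ab}=K\gamma_K\,m_{a+b}^2\,\E\{z^a(z^*)^{b+1}\}.
\]
The phase of $z$ is uniform, and $\E|z|^{2j+2}=1/d_j$ because $|z|^2$ is distributed as the squared modulus of one coordinate of a uniform unit vector. Hence $c_{ab}=0$ unless $a=b+1$, and
\[
c_{j+1,j}=K\gamma_Km_{2j+1}^2/d_j\ge0 .
\]
The received distortion thus has power at most $\kappa(1+\Delta)$. Minkowski's inequality and Lemma~\ref{lem:coding} give \eqref{eq:lower1}.

\emph{Proof of \eqref{eq:lower2}.} Fix $0<\delta<1$. In each block, choose a uniformly random set $\mathcal A$ of $N_a=\lceil\delta N\rceil$ antennas. The antennas outside $\mathcal A$ use \eqref{eq:dither}. With $\alpha'=(1-N_a/N)\alpha$, their linear error is
\[
\vect E=N^{-1/2}\sum_{i\notin\mathcal A}\vect h_i\vect x_i^T-\alpha'\vect S ,
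\]
which the BS knows. Given $\mathcal A$ and $(\vect h_i,\rho_i)_{i\notin\mathcal A}$, the columns of $\vect E$ are i.i.d.\ $\CN(\vect 0,\bXi)$, where
\[
\bXi=\frac1N\Big(\sum_{i\notin\mathcal A}\vect B_i\Big)^2+\frac1N\sum_{i\notin\mathcal A}(1-\rho_i^2)\vect h_i\vect h_i^H
\]
and $\vect B_i=\rho_i\vect h_i\hat{\vect h}_i^H-\E\{\rho_i\vect h_i\hat{\vect h}_i^H\}$.

The $\vect B_i$ are independent, centered, and Hermitian, with $\E\{\vect B_i^2\}\preceq\vect I$ and $\E\,\tr(\vect B_i^4)\le16K(K+1)$. Expanding the fourth power and using $\tr(\vect B_1\vect B_2\vect B_1\vect B_2)\le\tr(\vect B_1^2\vect B_2^2)$ gives
\[
\E\,\tr\Big(\Big(\sum_{i\notin\mathcal A}\vect B_i\Big)^4\Big)\le16NK(K+1)+3N^2K\le35N^2K .
\]
Also, $\E\,\tr((\vect H\vect H^H/N)^2)=K(1+K/N)\le2K$. Hence $\E\,\tr(\bXi^2)\le74K$.

Let $\vect P$ project onto the eigenvectors of $\bXi$ with eigenvalues at most $1/\delta$. Put $\vect E'=\vect P\vect E$ and $\bXi'=\vect P\bXi$. The power of $\vect E-\vect E'$ is at most $\delta\,\E\,\tr(\bXi^2)/K\le74\delta$. The antennas $i\in\mathcal A$ transmit
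\[
\vect x_i=-\tau(\vect E')^T\hat{\vect h}_i^*+\sqrt{1-\tau^2\hat{\vect h}_i^H\bXi'\hat{\vect h}_i}\;\vect w_i,\qquad\tau=\frac{K\sqrt N}{N_a\E\|\vect h_1\|}.
\]
Since $\tau^2\le2K/(\delta^2N)\to0$, this is well defined for large $N$. Given $\Omega=(\mathcal A,\vect H,(\rho_i))$, the columns of $\vect X$ are i.i.d.\ Gaussian with unit variances, so \eqref{eq:power} holds. As in the first part, but conditioning on $(\mathcal A,\vect E',\bXi')$, the matrix $N^{-1/2}\sum_{i\in\mathcal A}\vect h_i\vect x_i^T$ equals $-\vect E'$ plus an error of power at most $N_a/N$.

It remains to bound the distortion of the two groups. The set $\mathcal A$ is random, so the symmetry hypothesis of Lemma~\ref{lem:energy} holds for both. With $\vect a_i=\vect h_i1\{i\notin\mathcal A\}$, the previous coefficients are only multiplied by a probability. This group contributes power at most $\kappa(1+\Delta)$.

Now take $\vect a_i=\vect h_i1\{i\in\mathcal A\}$. For distinct $i,l\in\mathcal A$, we have $R_{il}=\tau^2\hat{\vect h}_i^H\bXi'\hat{\vect h}_l$, where $\bXi'$ is independent of $\vect h_i$ and $\vect h_l$. Rotating the phase of $\vect h_i$ shows that $c_{ab}=0$ unless $a=b+1$. The coefficient $c_{10}$ is a nonnegative multiple of $\E\,\tr(\bXi')$. Furthermore, conditionally on $i,l\in\mathcal A$,
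\[
|R_{il}|\le\frac{\tau^2}\delta,\qquad\E|R_{il}|^2\le\frac{\tau^4}{\delta^2K},\qquad\E|\vect h_l^H\vect h_i|^2=K .
\]
The Cauchy--Schwarz inequality gives $|c_{ab}|\le(\tau^2/\delta)^3$ for $a+b\ge3$. This group therefore contributes power at most
\[
\kappa\Big(\frac{N_a}N+\frac NK\frac{\tau^6}{\delta^3}\Big)=\kappa\delta+o(1).
\]

In total, $\vect Y-\alpha'\vect S$ has power at most $\sigma^2+(\sqrt\kappa+c\sqrt\delta)^2+o(1)$. Apply Lemma~\ref{lem:coding}, and let $N\to\infty$ and then $\delta\to0$.

\subsection{Proof of Lemma~\ref{lem:laws}}\label{pf:laws}

(a) Let $p_r$ be the stated probabilities. M.~Riesz's interpolation formula \cite[Ch.~X, Sec.~3]{Zygmund} says that $\sum_rp_r=1$ and
\[
f'(0)=L\sum_{r=1}^{2L}(-1)^{r+1}p_rf(\phi_r)
\]
for every trigonometric polynomial $f$ of degree at most $L$. Apply it to $f(\phi)=\sin^{2j+1}\phi$ for $2j+1\le L$.

(b) The probabilities sum to one, since $\sum_{r\in\mathbb Z}(r+\frac12)^{-2}=\pi^2$. The function $f(z)=\tanh^{2j+1}z$ is analytic and bounded by one on the strip $|\Im z|\le\pi/4$. Consider $f(z)/(z^2\cos Lz)$. Its residue at zero is $f'(0)$, and its residues at the points $(r+\frac12)\pi/L$ sum to $-Lm_{2j+1}$.

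Integrate around the strip, with vertical sides at $\Re z=\pm k\pi/L$, and let the integer $k$ tend to infinity. On the vertical sides $|\cos Lz|\ge1$, so their contribution vanishes. On the horizontal sides $|\cos Lz|\ge\sinh(\pi L/4)$. Thus
\[
|f'(0)-Lm_{2j+1}|\le\frac1{\pi\sinh(\pi L/4)}\int_{-\infty}^\infty\frac{dx}{x^2+(\pi/4)^2}=\frac4{\pi\sinh(\pi L/4)} .
\]
Finally, $f'(0)$ is one for $j=0$ and zero otherwise.

\subsection{Proof of Theorem~\ref{th:main}}\label{pf:main}

\emph{Case (a).} Lemma~\ref{lem:laws}(b) with $L=\frac2\pi\ln N$ gives $Lm_1\to1$ and $\Delta=\mathcal O(L^{-2})$. The lower bound follows from \eqref{eq:lower2}.

For the upper bound, fix $0<\vartheta<1$ and $0<\epsilon<\kappa$, and put
\[
L=\frac{2\vartheta}\pi\ln N,\qquad g(t)=\frac{\sin(L\,\mathrm{artanh}(\vartheta t))}{L\vartheta}.
\]
Then $\|g\|_\infty\le1/(L\vartheta)$. On the disc $|t|<1/\vartheta$, we have $|\Im\,\mathrm{artanh}(\vartheta t)|<\pi/4$, so the numerator is at most $\cosh(\pi L/4)\le N^{\vartheta/2}$ in modulus. Cauchy's estimate gives $|g_j|\le\vartheta^{2j}N^{\vartheta/2}/L$. Since $d_j$ is a polynomial in $j$, it follows that $W=\mathcal O(N^\vartheta)$.

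The quantities \eqref{eq:gdefs} for the Taylor polynomials of $g$ converge to those for $g$, so \eqref{eq:upper} applies to $g$. On $[0,1]$, we have $\vartheta t\le\mathrm{artanh}(\vartheta t)\le\vartheta t/(1-\vartheta^2)$. With $\sin x\ge x-x^3/6$, this gives $g(t)/t\ge1-L^2t^2/(1-\vartheta^2)^3$. Hence $\lambda\ge1-\mathcal O(L^2/n)=1-o(1)$.

Take $\omega=\epsilon N/\ln^2N$. The last two terms of \eqref{eq:upper} vanish, and
\[
\limsup_{N\to\infty}\Big(\Capa-\ln\frac N{\ln^2N}\Big)\le\ln\Big(\epsilon+\frac{\pi^2\gamma_K}{4\vartheta^4K(\sigma^2+\kappa-\epsilon)}\Big).
\]
Let $\epsilon\to0$ and $\vartheta\to1$.

\emph{Case (b).} Let $L=2q-1$. Lemma~\ref{lem:laws}(a) gives $m_1=1/L$ and $\Delta\le N/d_q\le(q+1)!\,N/K^{q+1}\to0$. The lower bound follows from \eqref{eq:lower2}.

For the upper bound, take the scaled Chebyshev polynomial
\begin{equation}\label{eq:cheb}
g(t)=\frac{\sin(L\arcsin t)}L,
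\end{equation}
which has degree $L$ and $\|g\|_\infty=1/L$. With $\phi=\arcsin t\le\pi t/2$, the ratio $g(t)/t$ is the average of $\cos(r\phi)$ over $r=1-L,3-L,\ldots,L-1$. It is thus at least $1-L^2\phi^2/6\ge1-L^2t^2/2$. The coefficients alternate in sign, so $\sum_j|g_j|=|g(\jmath)|\le(1+\sqrt2)^L\le6^q$. Consequently,
\begin{equation}\label{eq:chebbounds}
\lambda\ge1-L^2K/n,\qquad W\le q^4\,36^q\,d_{q-1}.
\end{equation}
Here $\lambda\ge1-o(1)$ and $W=\mathcal O(K^q)=o(N)$. Apply Theorem~\ref{th:upper} with $\omega=\epsilon N/K$, and let $N\to\infty$ and then $\epsilon\to0$.

\subsection{Proof of Theorem~\ref{th:uniform}}\label{pf:uniform}

Put $\ell=\ln N$ and $v=K/\ell$, so that $\Lambda=\ell/\ln(2+v)$ and $1/2\le\Lambda\le\ell/\ln2$.

\emph{Lower bound.} Since $\Capa\ge0$, we may assume that $\ell\ge4$. By \eqref{eq:lower1}, it suffices to find a law with $1/m_1\le c\Lambda$ and $\Delta\le c$. If $v\le e^2$, Lemma~\ref{lem:laws}(b) with $L=2\ell/\pi$ provides one. If $v>e^2$, use Lemma~\ref{lem:laws}(a) with $L=2q-1$ and $q=\lceil\ell/\ln v\rceil$. Then $L\le6\Lambda$ and $q+1\le\ell$. Hence
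\[
d_q\ge\Big(\frac K{q+1}\Big)^{q+1}\ge v^{q+1}\ge N,
\]
which gives $\Delta\le1$.

\emph{Upper bound.} Ideal hardware is admissible, so $\Capa\le\ln(1+\E\|\vect H\|^2/(K\sigma^2))\le\ln(1+cN/K)$. This settles the case $\Lambda<200$.

Otherwise, let $q=\lfloor\Lambda/100\rfloor\ge\Lambda/200$, and use \eqref{eq:cheb} with $L=2q-1$. Since $n\ge K\Lambda^2$, \eqref{eq:chebbounds} gives $\lambda\ge1/2$. We have $d_{q-1}\le(e(1+K/q))^q$ and
\[
1+K/q\le1+200\,v\ln(2+v)\le300(2+v)^2 .
\]
It follows from \eqref{eq:chebbounds} that
\[
\ln W\le q\big(15+2\ln(2+v)\big)\le\frac\ell{100}\Big(\frac{15}{\ln2}+2\Big)\le\frac\ell2 .
\]
Thus $W\le\sqrt N\le cN/\Lambda^2$. Apply Theorem~\ref{th:upper} with $\epsilon=\kappa$ and $\omega=N/(K\Lambda^2)$. The first term of \eqref{eq:upper} is at most $\ln(2+cN/(K\Lambda^2))$. The other two are at most $\Lambda^{-2}\ln(1+c\Lambda^2)+3\le c$, which completes the proof.

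\begin{thebibliography}{99}

\bibitem{Marzetta} T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, 2010.

\bibitem{BHKD} E.~Bj\"ornson, J.~Hoydis, M.~Kountouris, and M.~Debbah, ``Massive MIMO systems with non-ideal hardware: Energy efficiency, estimation, and capacity limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014. arXiv:1307.2584.

\bibitem{BMD} E.~Bj\"ornson, M.~Matthaiou, and M.~Debbah, ``Massive MIMO with non-ideal arbitrary arrays: Hardware scaling laws and circuit-aware design,'' \emph{IEEE Trans. Wireless Commun.}, vol.~14, no.~8, 2015.

\bibitem{LarssonPerre} E.~G. Larsson and L.~Van der Perre, ``Out-of-band radiation from antenna arrays clarified,'' arXiv:1802.02475, 2018.

\bibitem{Mollen} C.~Moll\'en, U.~Gustavsson, T.~Eriksson, and E.~G. Larsson, ``Spatial characteristics of distortion radiated from antenna arrays with transceiver nonlinearities,'' arXiv:1711.02439, 2017.

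\bibitem{Anttila} L.~Anttila, A.~Brihuega, and M.~Valkama, ``On antenna array out-of-band emissions,'' arXiv:1908.02982, 2019.

\bibitem{BSH} E.~Bj\"ornson, L.~Sanguinetti, and J.~Hoydis, ``Hardware distortion correlation has negligible impact on UL massive MIMO spectral efficiency,'' arXiv:1811.02007, 2018.

\bibitem{Mohammed} S.~K. Mohammed and E.~G. Larsson, ``Per-antenna constant envelope precoding for large multi-user MIMO systems,'' \emph{IEEE Trans. Commun.}, vol.~61, no.~3, 2013.

\bibitem{Gustavsson} U.~Gustavsson \emph{et al.}, ``On the impact of hardware impairments on massive MIMO,'' arXiv:1411.7197, 2014.

\bibitem{Aghdam} S.~Rezaei Aghdam, S.~Jacobsson, U.~Gustavsson, G.~Durisi, C.~Studer, and T.~Eriksson, ``Distortion-aware linear precoding for massive MIMO downlink systems with nonlinear power amplifiers,'' arXiv:2012.13337, 2020.

\bibitem{Z3RO} F.~Rottenberg, G.~Callebaut, and L.~Van der Perre, ``The Z3RO family of precoders cancelling nonlinear power amplification distortion in large array systems,'' arXiv:2206.05112, 2022.

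\bibitem{Pisier} G.~Pisier, ``Sur les espaces de Banach $K$-convexes,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1979--1980.

\bibitem{BM} J.~Bourgain and V.~D. Milman, ``New volume ratio properties for convex symmetric bodies in $\mathbb R^n$,'' \emph{Invent. Math.}, vol.~88, 1987.

\bibitem{Iyer} S.~Iyer, A.~Rao, V.~Reis, T.~Rothvoss, and A.~Yehudayoff, ``An elementary exposition of Pisier's inequality,'' arXiv:2009.10754, 2020.

\bibitem{Bourgain} J.~Bourgain, ``On martingales transforms in finite dimensional lattices with an appendix on the $K$-convexity constant,'' \emph{Math. Nachr.}, vol.~119, 1984.

\bibitem{LiMuta} Z.~Li, O.~Muta, and H.~Ga\v{c}anin, ``Joint optimization of antenna partitioning and distortion-aware precoding for massive MIMO-OFDM with peak cancellation and in-band distortion compensation,'' arXiv:2611.18405, 2026.

\bibitem{LN} A.~Lapidoth and P.~Narayan, ``Reliable communication under channel uncertainty,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6, 1998.

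\bibitem{Myopic} Y.~Zhang, S.~Vatedka, S.~Jaggi, and A.~Sarwate, ``Quadratically constrained myopic adversarial channels,'' arXiv:1801.05951, 2018.

\bibitem{Ito} K.~It\^o, ``Complex multiple Wiener integral,'' \emph{Japan. J. Math.}, vol.~22, 1952.

\bibitem{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Zhang} W.~Zhang, ``A general framework for transmission with transceiver distortion and some applications,'' \emph{IEEE Trans. Commun.}, vol.~60, no.~2, 2012.

\bibitem{LM} A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{Hua} L.~K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}. American Mathematical Society, 1963.

\bibitem{Zygmund} A.~Zygmund, \emph{Trigonometric Series}, 2nd~ed., vol.~II. Cambridge University Press, 1959.

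\end{thebibliography}

\end{document}
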